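\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\MMS}{\textup{MMS}}
\newcommand{\PMMS}{\textup{PMMS}}
\newcommand{\GMMS}{\textup{GMMS}}
\newcommand{\APS}{\textup{APS}}
\newcommand{\EFX}{\textup{EFX}}
\newcommand{\EFone}{\textup{EF1}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\alloc}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}

\title{\bfseries Groupwise Maximin Fair and Efficient Allocations\\ Under Matroid-Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
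We consider the division of indivisible goods among agents with matroid-rank valuations. Barman and Verma showed that some welfare-maximizing allocation gives every agent her maximin share. We prove that this guarantee can be met inside every group of agents at once: there is always a complete allocation that maximizes social welfare, is groupwise maximin fair, and is envy-free up to any good. Such an allocation can be found in polynomial time, and can even be sampled from a lottery that is envy-free in expectation. In particular, complete pairwise maximin fair allocations exist, which answers a question of Barman and Verma. The proof constructs market prices by an ascending auction, and its share guarantee extends to unequal entitlements.

We also settle their question on incentives by showing that truthfulness cannot be added to this list. No deterministic truthful mechanism guarantees maximin shares, even if it may be inefficient. No truthful-in-expectation mechanism guarantees them together with Pareto efficiency.
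\end{abstract}

\section{Introduction}
Fairness criteria for indivisible goods fall into two broad families. Envy-based criteria compare an agent's bundle with the bundles of the others. Envy-freeness up to one good ($\EFone$) asks that any envy vanish when a suitable good is removed from the envied bundle~\cite{Bud11,LMMS04}, and envy-freeness up to any good ($\EFX$) asks this for every choice of the removed good~\cite{CKM19}. Share-based criteria compare the bundle with a threshold. The best known threshold is the maximin share ($\MMS$), the largest value that an agent can place in every part of a partition of the goods into $n$ parts, where $n$ is the number of agents~\cite{Bud11}.

An $\MMS$ allocation can still treat an agent poorly relative to a few of her peers. The pairwise maximin share guarantee ($\PMMS$) therefore imposes the maximin condition on each pair of agents and the goods that they hold~\cite{CKM19}. The groupwise guarantee ($\GMMS$) imposes it on every group~\cite{BBKN18}, and so implies both $\MMS$ and $\PMMS$. These are demanding requirements. Under additive valuations, neither $\MMS$~\cite{KPW18} nor $\PMMS$~\cite{Aziz26,BLLLT26} allocations need exist.

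The picture is better for matroid-rank valuations, i.e., submodular valuations whose marginals are zero or one. For this class, Barman and Verma~\cite{BV21} proved that a welfare-maximizing $\MMS$ allocation exists and can be found in polynomial time. By a separate algorithm they obtained a welfare-maximizing $\PMMS$ allocation that may leave goods unassigned. They asked whether a \emph{complete} $\PMMS$ allocation always exists, and whether maximin shares can be guaranteed by a truthful mechanism.

\paragraph{Our Contributions.}
Our main result (Theorem~\ref{thm:main}) is that every instance with matroid-rank valuations has a \emph{complete allocation that maximizes social welfare and is both $\GMMS$ and $\EFX$}. The allocation can be computed in polynomial time from value queries. If the algorithm breaks ties at random, then its outcome is also envy-free in expectation. This contains both positive theorems of~\cite{BV21} and answers their first question. The groupwise guarantee is strictly stronger than $\MMS$ and $\PMMS$ combined (Appendix~\ref{app:example}). To the best of our knowledge, its attainability for this class was not known, even without the efficiency and envy requirements.

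The earlier $\MMS$ algorithm moves goods until each agent meets a threshold that is fixed in advance. For $\GMMS$ there are exponentially many thresholds, and they change with the allocation. We certify all of them with a single price vector. An ascending auction (Algorithm~\ref{alg:auction}) finds prices at which every bundle is within its owner's budget, while anything that she prefers costs at least her whole budget. The auction works for arbitrary budgets. Hence, under unequal entitlements, it gives each agent her AnyPrice share within every group. It also yields an exact competitive equilibrium after an arbitrarily small change of the budgets (Theorem~\ref{thm:gmms}).

We answer the second question in the negative. For every $n\ge 2$, no deterministic truthful mechanism guarantees maximin shares (Theorem~\ref{thm:det}). This was known for mechanisms that are both Pareto efficient and index oblivious~\cite{BV22}, and we remove both hypotheses. For $n \ge 3$, randomization does not help if Pareto efficiency is required (Theorem~\ref{thm:tie}), although it does help otherwise (Appendix~\ref{app:tie}). Finally, we show that the factor $1/2$ achieved by Babaioff, Ezra and Feige~\cite{BEF21} is the best approximation of $\MMS$ that a deterministic, truthful and Pareto efficient mechanism can guarantee (Theorem~\ref{thm:half}).

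\paragraph{Additional Related Work.}
For matroid-rank valuations, Benabbou et al.~\cite{BCIZ21} compute welfare-maximizing $\EFone$ partial allocations. The truthful mechanism of Babaioff et al.~\cite{BEF21} returns Lorenz-dominating $\EFX$ partial allocations, and with random priorities it is envy-free in expectation. Our use of a random priority order follows theirs. Mackenzie and Suzuki~\cite{MS26} obtain complete, Pareto efficient $\EFone$ allocations in the larger class of common-weight matroid-rank valuations. The allocations of~\cite{BEF21,MS26} are leximin, and there are instances in which no leximin allocation is $\MMS$~\cite{BEF21}. Bu, Song and Yu~\cite{BSY23} construct $\EFX$ allocations under binary marginals, without an efficiency guarantee. Viswanathan and Zick~\cite{VZ23} optimize a range of objectives for matroid-rank valuations, including share-based ones. Kulkarni, Kulkarni and Mehta~\cite{KKM24} show that in this class, with equal entitlements, the AnyPrice share~\cite{BEF24} equals the maximin share.

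Deriving share guarantees from equilibria with perturbed budgets goes back to Budish~\cite{Bud11} and to Babaioff, Nisan and Talgam-Cohen~\cite{BNT21}. Raising a common price until a set of goods becomes tight is familiar from markets for divisible goods~\cite{DPSV08}, notably from the algorithm of Vazirani and Yannakakis for dichotomous matching markets~\cite{VY21}. Letting demand fall with the ratio of remaining budget to price is familiar from clinching auctions~\cite{DLN12,GMP15}. Our auction combines these two devices with matroid union.

\section{Notation and Preliminaries}
An instance consists of goods $[m]$, agents $[n]$, and a matroid $\M_i=([m],\I_i)$ for each agent $i$. Her valuation is the rank function $v_i(S)=\max\{|I| : I\subseteq S,\ I\in\I_i\}$, to which we have oracle access. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ as $S+g$ and $S-g$. For a vector $x$, we write $x(S)=\sum_{e\in S}x_e$.

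\paragraph{Allocations and social welfare.}
A \emph{partial allocation} $\alloc=(A_1,\dots,A_n)$ consists of pairwise disjoint sets of goods. It is \emph{complete} if these sets cover $[m]$. A \emph{completion} of $\alloc$ is obtained by handing out the unassigned goods in any way. The social welfare of $\alloc$ is $\SW(\alloc)=\sum_i v_i(A_i)$. We call $\alloc$ \emph{Pareto efficient} if no allocation is better for some agent and worse for none. Under matroid-rank valuations, this is equivalent to maximizing social welfare~\cite{BCIZ21}.

\paragraph{Fairness notions.}
Let $\mu_i(k,S)$ be the maximum of $\min_{j} v_i(Y_j)$ over all partitions $(Y_1,\dots,Y_k)$ of $S$, with empty parts allowed. An allocation is $\alpha$-$\MMS$ if $v_i(A_i)\ge\alpha\,\mu_i(n,[m])$ for all $i$, and $\MMS$ if this holds with $\alpha=1$. For $J\subseteq[n]$, write $A_J=\bigcup_{j\in J}A_j$.

\begin{definition}[$\GMMS$]
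A complete allocation $\alloc$ is $\GMMS$ if $v_i(A_i)\ge\mu_i(|J|,A_J)$ for all $J\subseteq[n]$ and $i\in J$. It is $\PMMS$ if this holds whenever $|J|=2$.
\end{definition}

\begin{definition}[$\EFX$]
An allocation $\alloc$ is $\EFX$ if $v_i(A_i)\ge v_i(A_j-g)$ for all $i,j\in[n]$ and all $g\in A_j$, including goods of zero marginal value.
\end{definition}

A random allocation is \emph{ex-ante envy-free} if $\mathbb{E}[v_i(A_i)]\ge\mathbb{E}[v_i(A_j)]$ for all $i,j$. The \emph{AnyPrice share}~\cite{BEF24} of agent $i$, when she is entitled to a fraction $\beta$ of the set $S$, is
\[
\APS_i(\beta,S)=\min_{q\in\mathbb{R}_{\ge0}^S}\ \max\{v_i(Y): Y\subseteq S,\ q(Y)\le\beta\, q(S)\}.
\]
For every $q$, some part of any $k$-partition of $S$ costs at most $q(S)/k$. Hence
\begin{equation}\label{eq:aps}
\APS_i(1/k,S)\ge\mu_i(k,S).
\end{equation}

\paragraph{Matroid tools.}
We use the following standard facts; see~\cite{Sch03}. Restrictions, contractions, truncations and direct sums of matroids are matroids. The greedy algorithm finds a minimum-weight independent set of any prescribed feasible size. The minimum-weight bases of a matroid $\M$ are themselves the bases of a matroid.\footnote{It is the direct sum of the minors $(\M|L_k)/L_{k-1}$, where $\emptyset=L_0\subset L_1\subset\cdots$ are the sublevel sets of the weights. In particular, its rank function can be evaluated in polynomial time.} An integer-valued submodular function can be minimized in polynomial time. We also need the matroid union theorem.

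\begin{lemma}[{\cite[Chapter 42]{Sch03}}]\label{lem:union}
Let $r_1,\dots,r_n$ be rank functions of matroids on a common ground set. The sets $I_1\cup\dots\cup I_n$, with $I_i$ independent in the $i$th matroid, are the independent sets of a matroid. In it, the rank of a set $X$ is
\[
\min_{Y\subseteq X}\Big(|X\setminus Y|+\sum_{i=1}^n r_i(Y)\Big).
\]
Disjoint independent sets $I_1,\dots,I_n\subseteq X$ of this total size can be found in polynomial time.
\end{lemma}

\paragraph{Prices and budgets.}
Given prices $p\in\mathbb{R}_{\ge0}^m$, let
\[
\kappa_i(k)=\min\{p(S): v_i(S)\ge k\}
\]
be the cost to agent $i$ of reaching value $k$, with $\kappa_i(k)=\infty$ for $k>v_i([m])$. The function $\kappa_i$ is nondecreasing, and a finite minimum is attained by an independent set of size $k$. Deleting a good of positive price from a cheapest set shows that
\begin{equation}\label{eq:strict}
0<\kappa_i(k+1)<\infty\quad\Longrightarrow\quad\kappa_i(k)<\kappa_i(k+1).
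\end{equation}

\begin{definition}[Quasi-equilibrium]
Fix budgets $b_1,\dots,b_n>0$. A partial allocation $\alloc\in\I_1\times\dots\times\I_n$ and prices $p\in\mathbb{R}^m_{\ge0}$ form a \emph{quasi-equilibrium} if
\begin{itemize}
\item[\textup{(E1)}] every unassigned good has price zero, and
\item[\textup{(E2)}] $p(A_i)=\kappa_i(|A_i|)\le b_i\le\kappa_i(|A_i|+1)$ for every agent $i$.
\end{itemize}
\end{definition}

By (E2) and~\eqref{eq:strict}, in a quasi-equilibrium every set $Y\subseteq[m]$ satisfies
\begin{equation}\label{eq:better}
v_i(Y)>|A_i|\quad\Longrightarrow\quad p(Y)\ge b_i\ \text{ and }\ p(Y)>p(A_i).
\end{equation}

\section{Groupwise Maximin Share Guarantee for Matroid-Rank Valuations}
In this section we show that Algorithm~\ref{alg:auction} computes a quasi-equilibrium, and that every completion of a quasi-equilibrium is efficient and groupwise fair.

\begin{algorithm}[ht]
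\caption{\textsc{Auction}}\label{alg:auction}
\textbf{Input:} Matroid-rank valuations $v_1,\dots,v_n$ and budgets $b_1,\dots,b_n>0$.\\
\textbf{Output:} A quasi-equilibrium $(\alloc,p)$.
\begin{algorithmic}[1]
\STATE Initialize $R\gets[m]$ and $t\gets0$, along with $A_i\gets\emptyset$ and $c_i\gets m$ for all $i\in[n]$
\LOOP
\STATE Let $X^*\subseteq R$ be a minimizer of $\sigma$, defined in~\eqref{eq:sigma}, of maximum size\label{line:min}
\STATE Find disjoint $X_1,\dots,X_n\subseteq X^*$ with $|X_i|=\rho_i(X_i)=\rho_i(X^*)$ for all $i$\label{line:split}
\STATE Set $p_g\gets t$ for $g\in X^*$, and update $A_i\gets A_i\cup X_i$ for all $i$ and $R\gets R\setminus X^*$\label{line:sell}
\STATE \textbf{if} $R=\emptyset$ \textbf{then return} $(\alloc,p)$
\STATE Among the agents with $c_i>|A_i|$, select $i$ minimizing $\big(b_i-p(A_i)\big)/\big(c_i-|A_i|\big)$\label{line:select}
\STATE Set $t$ to this minimum and update $c_i\gets c_i-1$\label{line:drop}
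\ENDLOOP
\end{algorithmic}
\end{algorithm}

The algorithm keeps a set $R$ of goods that are still on offer, all at a common price $t$. We write $T=[m]\setminus R$ for the goods whose prices are final. Agent $i$ holds a bundle $A_i\subseteq T$ and has a \emph{cap} $c_i$ on the total number of goods that she wishes to buy. Her demand for a set $X\subseteq R$, and the total excess demand for $X$, are
\begin{equation}\label{eq:sigma}
\rho_i(X)=\min\{c_i,\,v_i(A_i\cup X)\}-|A_i|,\qquad \sigma(X)=\sum_{i=1}^n\rho_i(X)-|X|.
\end{equation}
When $A_i\in\I_i$ and $|A_i|\le c_i$, the function $\rho_i$ is the rank function of a matroid on $R$: truncate $\M_i$ at $c_i$, contract $A_i$, and restrict to $R$. In that case $\sigma$ is submodular and $\sigma(\emptyset)=0$.

We call Lines~\ref{line:min}--\ref{line:sell} a \emph{sale}; the set $X^*$ may be empty. The key point is that a sale leaves every nonempty set of remaining goods strictly overdemanded. Demand then falls by only one unit before the next sale, so a good of positive price is never left without a buyer.

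\begin{lemma}\label{lem:invariants}
Every step of Algorithm~\ref{alg:auction} is well defined, and the algorithm stops after at most $nm+1$ sales. Moreover:
\begin{itemize}
\item[\textup{(a)}] At all times, $A_i\in\I_i$ and $|A_i|=\min\{c_i,v_i(T)\}$ for every $i$.
\item[\textup{(b)}] In every sale except possibly the first, all goods of $X^*$ are assigned.
\item[\textup{(c)}] The price $t$ never decreases, and at all times $p(A_i)+(c_i-|A_i|)\,t\le b_i$ for every $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Property (a) holds initially. Whenever it holds, each agent has $|A_i|=c_i$ or $|A_i|=v_i(T)$, and in the latter case $v_i(A_i\cup X)=v_i(T\cup X)$ for all $X$. In both cases,
\begin{equation}\label{eq:rho}
\rho_i(X)=\min\{c_i,v_i(T\cup X)\}-\min\{c_i,v_i(T)\}.
\end{equation}

Consider a sale that begins with (a) in force. For $Y\subseteq X^*$ we have
\[
|X^*\setminus Y|+\sum_i\rho_i(Y)=|X^*|+\sigma(Y),
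\]
and this is smallest at $Y=X^*$. By Lemma~\ref{lem:union}, there are disjoint $X_i\subseteq X^*$ with $\rho_i(X_i)=|X_i|$ and $\sum_i|X_i|=\sum_i\rho_i(X^*)$. Since $|X_i|\le\rho_i(X^*)$, equality holds for each $i$, as Line~\ref{line:split} requires. The equation $\rho_i(X_i)=|X_i|$ makes $A_i\cup X_i$ independent. By~\eqref{eq:rho}, this set has size $\min\{c_i,v_i(T\cup X^*)\}$. Thus the sale preserves (a).

Let $\sigma'$ be the excess demand just after the sale. By~\eqref{eq:rho} and the choice of $X^*$,
\begin{equation}\label{eq:over}
\sigma'(Y)=\sigma(X^*\cup Y)-\sigma(X^*)\ge1\qquad\text{for every nonempty set $Y$ of remaining goods.}
\end{equation}
If goods remain, then some agent has positive demand for them, and she has $c_i>|A_i|$. So Line~\ref{line:select} is well defined. The selected agent has $c_i>|A_i|=v_i(T)$, and hence lowering her cap by one preserves (a). The caps stay nonnegative and their sum starts at $nm$, which bounds the number of sales.

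Lowering one cap by one reduces the excess demand of any set by at most one. By~\eqref{eq:over}, the next sale therefore begins with $\sigma\ge0$. In that sale $\sigma(X^*)=0$, i.e., $\sum_i|X_i|=|X^*|$. This proves (b).

The inequality in (c) holds initially, and a sale does not change its left-hand side. It implies that every ratio in Line~\ref{line:select} is at least $t$. Raising $t$ to the smallest ratio preserves the inequality for all agents, and so does lowering a cap.
\end{proof}

\begin{lemma}\label{lem:auction}
Algorithm~\ref{alg:auction} returns a quasi-equilibrium. For rational budgets, it runs in time polynomial in $n$, $m$ and the encoding length of the budgets.
\end{lemma}
\begin{proof}
The first sale is at price zero, so Lemma~\ref{lem:invariants}(b) gives (E1). Part (c) gives $p(A_i)\le b_i$. Fix an agent $i$, and let $\kappa_i$ refer to the final prices. We first show that
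\begin{equation}\label{eq:cheapest}
p(A')=\kappa_i(|A'|)\qquad\text{for every bundle $A'$ that agent $i$ holds during the run.}
\end{equation}
For $\theta\ge0$, let $T_\theta=\{g:p_g\le\theta\}$. As $t$ starts at zero and never decreases, $T_\theta$ is the value of $T$ after some sale. We claim that $A'\subseteq T_\theta$ or $|A'\cap T_\theta|=v_i(T_\theta)$. Indeed, if $A'\not\subseteq T_\theta$, then agent $i$ held $A'\cap T_\theta$ after that sale and bought more goods later. She was therefore below her cap, and Lemma~\ref{lem:invariants}(a) gives the claim. In either case, every $S\in\I_i$ with $|S|=|A'|$ satisfies $|S\cap T_\theta|\le|A'\cap T_\theta|$. Hence
\[
p(S)=\int_0^\infty|S\setminus T_\theta|\,d\theta\ \ge\ \int_0^\infty|A'\setminus T_\theta|\,d\theta=p(A'),
\]
which proves~\eqref{eq:cheapest}.

Let $u$ be the final size of $A_i$. To obtain (E2), it remains to show that $\kappa_i(u+1)\ge b_i$. We may assume that $v_i([m])>u$. By Lemma~\ref{lem:invariants}(a), the final cap of $i$ is then $u<m$. Consider the execution of Line~\ref{line:drop} that lowered her cap from $u+1$ to $u$. Let $A'$, $T'$ and $t'$ be the values of $A_i$, $T$ and $t$ just after it. Then
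\[
|A'|=v_i(T')\qquad\text{and}\qquad p(A')+(u+1-|A'|)\,t'=b_i.
\]
Any $S\in\I_i$ of size $u+1$ has at least $u+1-|A'|$ goods outside $T'$, and each of them has final price at least $t'$. Removing exactly that many of them leaves an independent set of size $|A'|$, which costs at least $p(A')$ by~\eqref{eq:cheapest}. Therefore $p(S)\ge b_i$.

We turn to the running time. Line~\ref{line:min} amounts to minimizing the submodular function $(m+1)\sigma(X)-|X|$, and Line~\ref{line:split} is covered by Lemma~\ref{lem:union}. If the budgets and the prices fixed so far have a common denominator $D$, then the next value of $t$ is a multiple of $1/(Dd)$ for an integer $1\le d\le m$. At most $m$ sales are nonempty, so the common denominator grows by a factor of at most $m^{m+1}$ in total. Also, $t\le\max_i b_i$. Thus all numbers have polynomial length.
\end{proof}

We can now prove the main result of the section. The budgets play the role of entitlements.

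\begin{theorem}\label{thm:gmms}
Every instance with matroid-rank valuations and budgets $b_1,\dots,b_n>0$ has a quasi-equilibrium, which for rational budgets can be computed in polynomial time. If $(\alloc,p)$ is any quasi-equilibrium and $\bar\alloc$ is any completion of $\alloc$, then:
\begin{itemize}
\item[\textup{(i)}] $\bar\alloc$ maximizes social welfare, and $v_i(\bar A_i)=|A_i|$ for all $i$.
\item[\textup{(ii)}] $v_i(\bar A_i)\ge\APS_i\big(b_i/b(J),\bar A_J\big)$ for all $J\subseteq[n]$ and $i\in J$. In particular, $\bar\alloc$ is $\GMMS$ when the budgets are equal.
\item[\textup{(iii)}] For every $\varepsilon\in(0,1)$ there are budgets $b_i'\in[(1-\varepsilon)b_i,\,b_i]$ at which $(\bar\alloc,p)$ is a competitive equilibrium, i.e., each $\bar A_i$ is a most valuable set for $i$ among those of price at most $b'_i$.
\end{itemize}
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:auction}. Note that $p(\bar A_i)=p(A_i)$ for all $i$, by (E1).

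(i) Let $Z$ be the set of goods of price zero. We claim that $|A_i\cap Z|=v_i(Z)$. Otherwise, there is an independent set $Y\subseteq Z$ with $|Y|>|A_i\cap Z|$. Since $p(Y)=0$, implication~\eqref{eq:better} gives $|Y|\le|A_i|$. Extend $Y$ to an independent set of size $|A_i|$ using goods of $A_i$. This adds fewer than $|A_i\setminus Z|$ goods, so the resulting set is strictly cheaper than $A_i$, contrary to (E2). The claim and (E1) give
\[
\SW(\alloc)=\sum_i v_i(Z)+|[m]\setminus Z|.
\]
No allocation has larger welfare, because $v_i(S)\le v_i(Z)+|S\setminus Z|$ for every $S$. So $\alloc$ is optimal, and by monotonicity completing it changes no agent's value.

(ii) Put $\beta=b_i/b(J)$, and let $Y$ be any set with $v_i(Y)>|A_i|$. We have $p(\bar A_J)=\sum_{j\in J}p(A_j)\le b(J)$. If $p(A_i)<b_i$, then this inequality is strict, and~\eqref{eq:better} gives $\beta\,p(\bar A_J)<b_i\le p(Y)$. If $p(A_i)=b_i$, then~\eqref{eq:better} gives $\beta\,p(\bar A_J)\le b_i<p(Y)$. Hence every set of price at most $\beta\,p(\bar A_J)$ is worth at most $|A_i|$ to agent $i$, i.e., $\APS_i(\beta,\bar A_J)\le|A_i|$. For equal budgets, $\GMMS$ follows from~\eqref{eq:aps}.

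(iii) Take $b_i'=\max\{p(A_i),(1-\varepsilon)b_i\}$. Agent $i$ can afford $\bar A_i$, and by~\eqref{eq:better} every set that she strictly prefers costs more than $b_i'$.
\end{proof}

\section{Envy Guarantees for Groupwise Maximin Fair Allocations}
Throughout this section, all budgets equal one and $p$ is the price vector returned by Algorithm~\ref{alg:auction}. Many allocations may form a quasi-equilibrium with $p$. We show how to choose among them so as to obtain $\EFX$ and ex-ante envy-freeness.

Let $\ell_i=\max\{k:\kappa_i(k)<1\}$, and call agent $i$ \emph{tied} if $\kappa_i(\ell_i+1)=1$. A cheapest set of size $\ell_i$ in $\I_i$ is a \emph{short} bundle for $i$. If $i$ is tied, then a cheapest set of size $\ell_i+1$ in $\I_i$ is a \emph{full} bundle for $i$. Short bundles cost less than one, and full bundles cost exactly one. By~\eqref{eq:strict}, an independent set satisfies (E2) iff it is short or full.

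We encode these bundles as the bases of a matroid $\N_i$. If $i$ is not tied, the bases of $\N_i$ are the cheapest bases of the truncation of $\M_i$ at $\ell_i$, i.e., her short bundles. If $i$ is tied, we add to $\M_i$ a dummy element $z_i$ that lies in no circuit, give it the price $1-\kappa_i(\ell_i)$, and truncate at $\ell_i+1$. The cheapest bases of this matroid cost one, and we take them as the bases of $\N_i$. They are exactly the full bundles and the sets $S+z_i$ with $S$ short. Let $\widehat{\N}$ be the union of $\N_1,\dots,\N_n$, where $z_i$ is a loop of $\N_j$ for $j\ne i$.

\begin{algorithm}[ht]
\caption{\textsc{AlgGMMS}}\label{alg:main}
\textbf{Input:} Matroid-rank valuations $v_1,\dots,v_n$.\\
\textbf{Output:} A complete, welfare-maximizing allocation that is $\GMMS$ and $\EFX$.
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg:auction} with unit budgets to obtain prices $p$
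\STATE Draw $\pi$ uniformly from the orderings of the dummies $z_i$ along which $\ell_i$ is nonincreasing\label{line:order}
\STATE Scan the goods of positive price, then the dummies in the order $\pi$, then the goods of price zero, and greedily build a basis $K$ of $\widehat{\N}$
\STATE Partition $K$ into bases of $\N_1,\dots,\N_n$ and delete the dummies, obtaining $\alloc=(A_1,\dots,A_n)$\label{line:decompose}
\STATE \textbf{return} the completion $\bar\alloc$ that gives all unassigned goods to one agent $k$ minimizing $p(A_k)$
\end{algorithmic}
\end{algorithm}

All choices in Algorithm~\ref{alg:main} other than $\pi$ follow a fixed deterministic rule.

\begin{lemma}\label{lem:valid}
For every $\pi$, Line~\ref{line:decompose} of Algorithm~\ref{alg:main} is well defined and $(\alloc,p)$ is a quasi-equilibrium.
\end{lemma}
\begin{proof}
The allocation returned by Algorithm~\ref{alg:auction}, padded with dummies, consists of disjoint bases of $\N_1,\dots,\N_n$. Hence the rank of $\widehat{\N}$ is the sum of their ranks, and the bases of $\widehat{\N}$ are exactly the unions of disjoint bases of the $\N_i$. Thus $K$ can be partitioned as required, and each $A_i$ satisfies (E2). The same allocation shows that the goods of positive price form an independent set of $\widehat{\N}$. They are scanned first, so $K$ contains all of them, and (E1) holds.
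\end{proof}

The next lemma shows that envy arises only between tied agents who can exchange their roles.

\begin{lemma}\label{lem:transfer}
Let $(\alloc,p)$ be a quasi-equilibrium in which $v_i(A_j)>|A_i|$. Then $A_i$ is short for $i$ and $A_j$ is full for $j$. Furthermore, there is a good $g\in A_j$ such that $A_i+g$ is full for $i$ and $A_j-g$ is short for $j$.
\end{lemma}
\begin{proof}
Choose $Y\subseteq A_j$ with $Y\in\I_i$ and $|Y|=|A_i|+1$. Then
\[
1\le\kappa_i(|A_i|+1)\le p(Y)\le p(A_j)\le1,
\]
so equality holds throughout. In particular, $A_j$ is full and the goods in $A_j\setminus Y$ have price zero. By~\eqref{eq:better}, the quantity $\delta=1-p(A_i)$ is positive, so $A_i$ is short.

For $y\in Y$ we have $1-p_y=p(Y-y)\ge\kappa_i(|A_i|)=1-\delta$. Hence every good in $A_j$ costs at most $\delta$. By the augmentation property, there is $g\in Y$ with $A_i+g\in\I_i$. Since $p(A_i+g)\ge1$, we get $p_g=\delta$. Therefore $A_i+g$ is full for $i$, and $g$ is a most expensive good of $A_j$.

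Finally, let $S$ be any short bundle for $j$. Augment it by a good $y\in A_j\setminus S$ to a set in $\I_j$. Then $p(S)+p_y\ge\kappa_j(\ell_j+1)=p(A_j)$, and so $p(S)\ge p(A_j)-p_g$. Thus $A_j-g$ is short for $j$.
\end{proof}

We also need an elementary property of the greedy algorithm.

\begin{lemma}\label{lem:swap}
Let $K$ be the basis of a matroid that the greedy algorithm builds from a given ordering of the ground set. Suppose that $e\in K$, $f\notin K$, and $K-e+f$ is a basis. Then $e$ precedes $f$. If $e$ and $f$ exchange positions, then the greedy algorithm accepts $f$ and rejects $e$.
\end{lemma}
\begin{proof}
An element is accepted iff its predecessors do not span it, and each prefix $Q$ of the given ordering is spanned by $K\cap Q$. Since $K-e$ does not span $f$, no prefix that omits $e$ spans $f$. As $f$ was rejected, $e$ precedes $f$. After the exchange, the predecessors of $f$ form such a prefix, so $f$ is accepted. Now let $Q$ be the prefix of the original ordering that ends with $f$. The set $(K\cap Q)-e+f$ is an independent subset of $Q-e$ whose size is the rank of $Q$. Hence $Q-e$ spans $e$. After the exchange, $Q-e$ is the set of predecessors of $e$, so $e$ is rejected.
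\end{proof}

\begin{theorem}\label{thm:main}
Every instance with matroid-rank valuations admits a complete allocation that maximizes social welfare and is both $\GMMS$ and $\EFX$. Such an allocation can be computed in deterministic polynomial time. Furthermore, there is an ex-ante envy-free lottery over such allocations, which can be sampled in polynomial time given a uniformly random ordering of the agents.
\end{theorem}
\begin{proof}
Algorithm~\ref{alg:main} runs in polynomial time by Lemmas~\ref{lem:union} and~\ref{lem:auction}, as the numbers $\kappa_i(k)$ and the rank functions of the $\N_i$ are efficiently computable. Fix any ordering $\pi$ allowed in Line~\ref{line:order}. By Lemma~\ref{lem:valid} and Theorem~\ref{thm:gmms}, the complete allocation $\bar\alloc$ maximizes social welfare, is $\GMMS$, and satisfies $v_i(\bar A_i)=|A_i|$ for all $i$.

Suppose that $i$ envies $j$, i.e., $v_i(\bar A_j)>|A_i|$. By~\eqref{eq:better}, $p(A_j)=p(\bar A_j)>p(A_i)$. So $j$ did not receive the unassigned goods, and $\bar A_j=A_j$. Lemma~\ref{lem:transfer} now shows that both agents are tied, that $z_i\in K$ and $z_j\notin K$, and that $K-z_i+z_j$ is again a union of disjoint bases of $\N_1,\dots,\N_n$. By Lemma~\ref{lem:swap}, $z_i$ precedes $z_j$, and hence $\ell_j\le\ell_i$. Therefore
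\begin{equation}\label{eq:envy}
\ell_i+1\le v_i(\bar A_j)\le|\bar A_j|=\ell_j+1\le\ell_i+1,
\end{equation}
with equality throughout. Removing any good from $\bar A_j$ leaves only $\ell_i=v_i(\bar A_i)$ goods. This proves $\EFX$, and using a fixed $\pi$ gives a deterministic algorithm.

For the last assertion, fix $i\ne j$. Let $\Delta(\pi)=v_i(\bar A_i)-v_i(\bar A_j)$ in the outcome for $\pi$, and suppose that $\Delta(\pi)<0$. By~\eqref{eq:envy}, $\Delta(\pi)=-1$ and $\ell_i=\ell_j$. The ordering $\pi'$ obtained by exchanging $z_i$ and $z_j$ is therefore also allowed. By Lemma~\ref{lem:swap}, under $\pi'$ agent $i$ receives a full bundle and agent $j$ receives a short one. Even after completion, the bundle of $j$ costs less than $1=\kappa_i(\ell_i+1)$, so it is worth at most $\ell_i$ to agent $i$. Hence $\Delta(\pi')\ge1$. The map $\pi\mapsto\pi'$ is injective and all allowed orderings are equally likely, so $\mathbb{E}[\Delta]\ge0$.
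\end{proof}

\section{Limits of Truthful Mechanisms for Maximin Shares}
In this section we show that Theorem~\ref{thm:main} cannot be made truthful, even if all of its fairness properties are weakened to $\MMS$.

For fixed $n$ and $m$, a deterministic \emph{mechanism} maps reported matroid-rank valuations to a partial allocation. It is \emph{truthful} if no agent can raise her true value by changing her report, whatever the others report. A randomized mechanism is \emph{truthful in expectation} if the same holds for expected values. A mechanism is $\alpha$-$\MMS$ (or Pareto efficient) if each of its possible outcomes has that property with respect to the reports.

For $G\subseteq[m]$, let $a_G$ be the valuation $a_G(S)=|S\cap G|$. In the next three statements, agents $3,\dots,n$ always report the zero valuation, and we list only the reports of agents $1$ and $2$.

\begin{lemma}\label{lem:block}
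Consider a deterministic truthful mechanism, and let $\{i,j\}=\{1,2\}$. Suppose that at the reports $(a_G,a_G)$ the bundle of $j$ contains $H\subseteq G$. Then, whenever $j$ reports $a_H$, agent $i$ receives at most $|G|-|H|$ goods of $G$, regardless of her own report.
\end{lemma}
\begin{proof}
If $i$ reports $a_G$ and $j$ reports $a_H$, then $j$ receives all of $H$. Otherwise, with true valuation $a_H$, she would gain by reporting $a_G$. So $i$ receives at most $|G|-|H|$ goods of $G$ at these reports. Truthfulness for agent $i$ with valuation $a_G$ extends this bound to all her reports.
\end{proof}

\begin{theorem}\label{thm:det}
For every $n\ge2$ and all sufficiently large $m$, no deterministic mechanism for matroid-rank valuations is both truthful and $\MMS$.
\end{theorem}
\begin{proof}
Suppose that there is such a mechanism, and put $s=n^2$. For each set $G$ of $s$ goods, the maximin share under $a_G$ is $n$. So at the reports $(a_G,a_G)$ agent $2$ receives at least $n$ goods of $G$; fix a set $H(G)$ of exactly $n$ of them. Color $G$ by the set of positions that $H(G)$ occupies when $G$ is listed in increasing order.

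By Ramsey's theorem, for large $m$ there is a set of $ns$ goods all of whose $s$-subsets have the same color $P\subseteq[s]$. Cut this set into consecutive blocks $Q_1,\dots,Q_s$ of size $n$. Form $H$ by taking one good from each block $Q_k$ with $k\in P$. Consider the partition-matroid rank function
\[
v(S)=|S\cap H|+\big|\{k\in[s]\setminus P: S\cap Q_k\ne\emptyset\}\big|.
\]
Its maximin share is at least $s-n+1$, since each of $n$ parts can take one good from $H$ and one from each block $Q_k$ with $k\notin P$. Hence, at the reports $(v,a_H)$, agent $1$ receives a bundle $S$ with $v(S)\ge s-n+1$.

Extend $H$ to a set $G$ by adding one good from each $Q_k$ with $k\notin P$, chosen from $S$ whenever possible. Since $G$ has color $P$, we have $H(G)=H$. But $|S\cap G|=v(S)>s-n$, which contradicts Lemma~\ref{lem:block}.
\end{proof}

The mechanism of Babaioff et al.~\cite{BEF21} is deterministic, truthful, Pareto efficient and $\frac12$-$\MMS$. This factor cannot be improved, already for two agents.

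\begin{theorem}\label{thm:half}
For $n=2$, $m\ge9$ and $\alpha>\frac12$, no deterministic mechanism for matroid-rank valuations is truthful, Pareto efficient and $\alpha$-$\MMS$.
\end{theorem}
\begin{proof}
Consider a truthful and Pareto efficient mechanism. For each set $G$ of three goods, all of $G$ is assigned at the reports $(a_G,a_G)$. So some agent $j$ receives a pair $H\subseteq G$; label $G$ with one such $(j,H)$. As $\binom m3>2\binom m2$, two distinct triples $H+x$ and $H+y$ have the same label $(j,H)$.

Let $j$ report $a_H$, and let the other agent report $v(S)=|S\cap H|+\min\{1,|S\cap\{x,y\}|\}$. Her maximin share is $2$. By Lemma~\ref{lem:block}, she receives at most one good of $H+x$ and at most one good of $H+y$. Her value is therefore at most $1$.
\end{proof}

\begin{theorem}\label{thm:tie}
For every $n\ge3$ and $m=n^2+n+1$, no randomized mechanism for matroid-rank valuations is truthful in expectation, Pareto efficient and $\MMS$.
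\end{theorem}
\begin{proof}
Suppose that there is such a mechanism. Split the goods into a single good $x$ and sets $B,C,D$ with $|B|=|C|=n$ and $|D|=n(n-1)$. Let
\[
v_1(S)=|S\cap B|+\min\{1,|S\cap(C+x)|\},\qquad v_2(S)=|S\cap C|+\min\{1,|S\cap(B+x)|\}.
\]
Let $v_3=a_D$, and let all other valuations be zero. The values of agents $1$ and $2$ always sum to at most $2n+1$. So under truthful reports one of them has expected value below $n+1$. By symmetry, assume that it is agent $1$.

Partition $B\cup D$ into $n$ classes of size $n$, each containing exactly one good of $B$, and take $C$ as a further class. Let agent $1$ instead report the valuation that counts the classes met by a bundle. Her reported maximin share is $n+1$, so in every outcome her bundle meets $C$.

At these reports, giving $B$ to agent $1$, $C+x$ to agent $2$, and $D$ to agent $3$ yields welfare $m$. Pareto efficient allocations maximize welfare, so every outcome is complete and has independent bundles. Only agent $2$ now values $x$, so she receives it, and hence she receives no good of $B$. All of $B$ must then go to agent $1$. Her true value is thus $n+1$ in every outcome, which contradicts truthfulness in expectation.
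\end{proof}

\section{Conclusion and Future Work}
Under matroid-rank valuations, the maximin share guarantee can be given to all groups simultaneously, along with completeness, optimal welfare, $\EFX$ and ex-ante envy-freeness. This result is best possible in several respects. Even plain $\MMS$ fails for binary XOS and for weighted-rank valuations~\cite{BV21}, conflicts with leximin optimality~\cite{BEF21}, and cannot be implemented truthfully and efficiently (Theorems~\ref{thm:det} and~\ref{thm:tie}).

Some questions on incentives remain. We do not know whether Theorem~\ref{thm:tie} extends to two agents. We also do not know the best approximation of $\MMS$ by deterministic truthful mechanisms that may be inefficient, or by efficient mechanisms that are truthful in expectation.

\section*{Appendix}
\appendix
\section{MMS and PMMS do not imply GMMS}\label{app:example}
Take four agents and the six goods in $H=\{h_1,h_2,h_3\}$ and $X=\{x_1,x_2,x_3\}$. Let $v_1(S)=|S\cap H|+\min\{1,|S\cap X|\}$, let $v_2(S)=v_3(S)=|S\cap H|$, and let $v_4=0$. The complete allocation
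\[
A_1=\{x_1\},\qquad A_2=\{h_1,h_2\},\qquad A_3=\{h_3,x_2,x_3\},\qquad A_4=\emptyset
\]
has the optimal welfare $4$. The maximin shares are $(1,0,0,0)$, and every pairwise share of the first three agents is at most $1$. So the allocation is $\MMS$ and $\PMMS$. However, for $J=\{1,2,3\}$ the three sets $\{h_k,x_k\}$ show that $\mu_1(3,A_J)=2>v_1(A_1)$.

\section{A Randomized Truthful Mechanism Without Efficiency}\label{app:tie}
Here we show that Theorem~\ref{thm:det} needs determinism and that Theorem~\ref{thm:tie} needs efficiency. The construction adapts the familiar idea of giving each agent each good with probability $1/n$; see, e.g.,~\cite{MT10}. We use Edmonds' theorem that a point in the independent-set polytopes of two matroids is a convex combination of common independent sets~\cite[Chapter 41]{Sch03}.

\begin{proposition}
For all $n$ and $m$, there is a randomized mechanism for matroid-rank valuations that is truthful in expectation and $\MMS$.
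\end{proposition}
\begin{proof}
Put $\nu_i=\min_{Y\subseteq[m]}\big(v_i(Y)+|[m]\setminus Y|/n\big)$. Since $v_i(S)\le v_i(Y)+|S\setminus Y|$, any random set $S$ that contains each good with probability at most $1/n$ has $\mathbb{E}[v_i(S)]\le\nu_i$. Applying this to a random part of a partition gives $\mu_i(n,[m])\le\lfloor\nu_i\rfloor$. It therefore suffices to construct, for any reports, a lottery in which agent $i$ receives each good with probability at most $1/n$, has expected value $\nu_i$, and always has value at least $\lfloor\nu_i\rfloor$.

By Lemma~\ref{lem:union}, applied to $n$ copies of $\M_i$, there are $n$ disjoint sets in $\I_i$ of total size $n\nu_i$. By repeated augmentation, we may assume that their sizes differ by at most one. Add to $\M_i$ a dummy $z_i$ that lies in no circuit, and truncate at $\lceil\nu_i\rceil$ to obtain $\M_i'$. Adding $z_i$ to the sets of size less than $\lceil\nu_i\rceil$ gives $n$ bases of $\M_i'$. Let $x^i$ be the average of their incidence vectors. Then $x^i_g\le1/n$ for each good $g$, and $x^i([m])=\nu_i$.

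View $x=(x^1,\dots,x^n)$ as a vector indexed by agent--element pairs. It lies in the independent-set polytope of $\bigoplus_i\M_i'$, and also in that of the partition matroid which allows each element to be used once. So $x$ is a convex combination of common independent sets. The coordinates of $x$ sum to the rank of $\bigoplus_i\M_i'$, and hence each set of positive weight in this combination is a basis of $\bigoplus_i\M_i'$. Deleting the dummies gives a lottery over partial allocations with the required probabilities and expected values. Agent $i$ always has value at least $\lfloor\nu_i\rfloor$, because she loses at most one dummy, and $x^i_{z_i}=0$ when $\nu_i$ is an integer.
\end{proof}

\end{document}
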